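\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\iso}{\overset{\sim}{\to}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{The Schottky form and K3-surfaces branched along six lines}
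\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\scshape Abstract.\ }
A double plane branched along six lines determines, up to finitely many choices, a principally polarized abelian fourfold with multiplication by $\ZZ[i]$. We decide when this fourfold is a Jacobian. The value of the Schottky form at the fourfold turns out to be the square of a product of two explicit polynomials in the coefficients of the lines. Each of them detects an Eckardt point on the cubic surface attached to the six lines. We write down the curves of genus $4$ that occur, and in odd characteristic we read off their $a$-numbers from the Bruhat stratum of the double plane.


\section*{Introduction}

\subsection*{Background}

Let $\ell_1,\dots,\ell_6$ be complex linear forms in three variables, any three of them linearly independent. The minimal resolution $X$ of the double plane $\eta^2 = \ell_1\cdots\ell_6$ is a K3-surface. The period map of this four-dimensional family was determined by Matsumoto, Sasaki and Yoshida \cite{MSY} and inverted by theta functions in \cite{Ma}. The part of $H^2(X)$ on which the covering involution acts by $-1$ comes from the exterior square, taken over $\QQ(i)$, of the first cohomology of an abelian fourfold $A$ of Weil type. This fourfold governs the Kuga--Satake variety of $X$, see \cite{Pa} and \cite{Lo}. Paranjape \cite{Pa} realized it up to isogeny as the Prym variety of a curve of genus $5$ with an automorphism of order $4$, and he showed that the square of that curve dominates $X$.

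Four is the smallest dimension in which Jacobians are not dense among principally polarized abelian varieties. By a theorem of Igusa \cite{Ig} their closure is the zero locus of the Schottky form $\Phi$, a Siegel modular form of weight $8$. This criterion is stated in terms of periods. It leaves open for which six lines $A$ is a Jacobian, and more precisely how $\Phi(A)$ depends on the $\ell_j$. The model for an answer is Klein's formula, which expresses the modular form $\chi_{18}$ at the Jacobian of a plane quartic through the discriminant of the quartic (see \cite{LRZ}). We know of no earlier treatment of the question for six lines.

\subsection*{Jacobians and Eckardt points}

Regard the $\ell_j$ as points $p_j$ of the dual plane. For $j \neq k$ let $E_{jk}$ be the polynomial that vanishes if the line $p_jp_k$ is tangent at $p_j$ to the conic through the five points other than $p_k$. On the cubic surface obtained by blowing up the six points, $E_{jk} = 0$ means that three of the $27$ lines are concurrent. The main result of the paper (Theorem~\ref{Formula}) is the formula
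\[
\Phi(A) = c\,(E_{jk}E_{kj})^2 .
\]
The unordered pair $\{j,k\}$ depends on the choice of $A$, and $c$ is a nonzero constant, which we do not compute.

The first section contains the linear algebra that links the fourfolds to Hodge structures of K3 type. We have to work over $\ZZ$, because the property of being a Jacobian is not preserved by isogenies.

In the second section we construct a rational map $C \times C \dashrightarrow X$ of degree $16$, where $C$ is a hyperelliptic curve of genus $4$ (Proposition~\ref{Map}). The idea of dominating $X$ by the square of a curve with an automorphism of order $4$ is Paranjape's. We show that half of the pullback under this map is an isomorphism of integral Hodge structures (Proposition~\ref{Compare}). This tells us exactly which six lines come from a smooth curve (Theorem~\ref{Smooth}), and the formula then follows by a count of degrees.

\subsection*{Applications}

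The Jacobian locus is not a Noether--Lefschetz divisor for the double planes, but a Cremona transformation carries it to one (Remark~\ref{Cremona}). This may be compared with \cite{DGK}, where Eckardt points are detected by the periods of a different family of K3-surfaces.

The map $C \times C \dashrightarrow X$ exists in every odd characteristic. In the third section we show that the $a$-number of $C$ is $0$, $2$ or $4$, according to which of the three Bruhat strata of \cite{We} contains $X$ (Theorem~\ref{CharP}). Thus a suitable Eckardt configuration on the superspecial K3-surface produces a superspecial curve of genus $4$. We do not prove that such configurations exist. In particular we do not settle Ekedahl's question \cite{Ek} whether superspecial curves of genus $4$ exist in all large characteristics.


\section{Gaussian fourfolds}

In this section the ground field is $\CC$.

\subsection{The Hermitian lattice}

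Let $A$ be a principally polarized abelian fourfold and $L := H^1(A,\ZZ)$. The polarization yields a unimodular alternating form $\psi$ on $L$, whose sign we choose such that it is the cup product if $A$ is a Jacobian. Let $\sigma$ be an automorphism of the polarized Hodge structure $L$ with $\sigma^2 = -1$. Letting $i$ act by $\sigma$ makes $L$ a free $\ZZ[i]$-module of rank $4$. The form
\[
h(a,b) := \psi(\sigma a,b) + i\,\psi(a,b)
\]
is Hermitian, linear in $a$, and unimodular.

\begin{definition}
We call $(A,\sigma)$ a \emph{Gaussian fourfold} if $h$ has signature $(2,2)$ and $h(a,a)$ is odd for some $a \in L$. An \emph{orientation} is a generator $\varepsilon$ of $\bigwedge^4_{\ZZ[i]}L$.
\end{definition}

An indefinite unimodular Hermitian lattice over $\ZZ[i]$ is determined by its signature and its parity \cite{Al}. Hence for an oriented Gaussian fourfold there is an orthogonal basis $v_1,\dots,v_4$ of $L$ with norms $1,1,-1,-1$ and with $v_1 \wedge \dots \wedge v_4 = \varepsilon$.

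Write $L_{\CC} = V_+ \oplus V_-$, where $\sigma$ acts on $V_{\pm}$ by $\pm i$, and set $F_{\pm} := H^{1,0}(A) \cap V_{\pm}$. We identify $L_{\RR}$ with $V_+$ by the projection. By the Riemann relations, $F_+$ is a plane on which $h$ is positive, and $F_+^{\perp} = H^{0,1}(A) \cap V_+$. Conversely, every positive plane defines a Gaussian fourfold. The circle action that defines the Hodge structure is given by $z$ on $F_+$ and by $\bar z$ on $F_+^{\perp}$. In particular it factors through ${\rm SU}(h)$.


\subsection{The exterior square}

What follows is an integral form of the isogeny between ${\rm SU}(2,2)$ and ${\rm SO}(2,4)$ that is used in \cite{MSY} and \cite{Lo}. Let $W := \bigwedge^2_{\ZZ[i]}L$, endowed with the Hermitian form
\[
H(a \wedge b, a' \wedge b') := h(a,a')h(b,b') - h(a,b')h(b,a').
\]
An orientation $\varepsilon$ defines an antilinear map $*\colon W \to W$ by $\alpha' \wedge *\alpha = H(\alpha',\alpha)\varepsilon$. It sends the line $\bigwedge^2P$ of a plane $P$ to $\bigwedge^2P^{\perp}$. With $v_{jk} := v_j \wedge v_k$, it interchanges $v_{12}$ with $v_{34}$, $v_{13}$ with $v_{24}$, and $v_{14}$ with $-v_{23}$. So it is an involution. We set
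\[
M = M(A,\varepsilon) := \{\,\alpha \in W\ ;\ *\alpha = \alpha\,\},
\]
endowed with the restriction of $H$. As $2\alpha = (\alpha + *\alpha) + (\alpha - *\alpha)$, one has
\begin{equation}\label{Index}
2W \subseteq M \oplus iM \subseteq W.
\end{equation}

Let $T_0 := \langle 2\rangle^{2} \oplus \langle -2\rangle^{4}$ and let
\[
\Dcal := \{\,[\Omega] \in \PP(T_0 \otimes \CC)\ ;\ \Omega\cdot\Omega = 0,\ \Omega\cdot\bar\Omega > 0\,\}
\]
be its period domain. It has two connected components, and they are exchanged by the reflection in a vector of norm $2$.

\begin{lemma}\label{LemM}
The lattice $M$ is isometric to $T_0$ and is a Hodge substructure of $W$ with $h^{2,0} = 1$. The map $F_+ \mapsto M^{2,0}$ identifies the space of positive planes with a connected component of $\Dcal$.
\end{lemma}

\begin{proof}
The description of $*$ shows that an element of $M$ is freely determined by its coordinates $\alpha_{12},\alpha_{13},\alpha_{14} \in \ZZ[i]$. Its norm is $2|\alpha_{12}|^2 - 2|\alpha_{13}|^2 - 2|\alpha_{14}|^2$. The group ${\rm SU}(h)$ commutes with $*$, so $M$ is a Hodge substructure.

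We have $M \otimes \CC = \bigwedge^2V_+$, and under this identification $M^{2,0} = \bigwedge^2F_+$. The bilinear extension of the form on $M$ is $\alpha \wedge \alpha'/\varepsilon$, and its Hermitian extension is $H$. Thus the points of $\Dcal$ are the planes in $V_+$ on which $h$ is definite. The positive ones form one component.
\end{proof}

The formula
\[
e(a \wedge b) := a \cup b - \sigma a \cup \sigma b
\]
defines a morphism of Hodge structures $e\colon W \to H^2(A,\ZZ)$. In the $\ZZ$-basis $v_j,\sigma v_j$ of $L$ one sees that $e$ is an isomorphism onto the sublattice on which $\sigma$ acts by $-1$. The space $M \otimes \CC$ projects isomorphically to both summands of $e(W) \otimes \CC = \bigwedge^2V_+ \oplus \bigwedge^2V_-$. Hence for $0 \neq \Omega \in M^{2,0}$ we have
\[
e(\Omega) = \Omega_+ + \Omega_-, \qquad 0 \neq \Omega_{\pm} \in {\textstyle\bigwedge^2}F_{\pm}.
\]
In particular $e(\Omega)^2 = 2\,\Omega_+ \cup \Omega_-$ is a nonzero holomorphic $4$-form on $A$.

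\begin{remark}\label{Four}
An element $u \in \QQ(i)^{\times}$ multiplies $\Omega_+$ by $u$ and $\Omega_-$ by $\bar u$, and it carries $M(A,\varepsilon)_{\QQ}$ to $M(A,(u/\bar u)\varepsilon)_{\QQ}$. Therefore the four orientations correspond to the four distinct lines spanned by $\Omega_+ + i^n\Omega_-$, $n = 0,1,2,3$.
\end{remark}

\begin{proposition}\label{Rigid}
Let $(A,\sigma,\varepsilon)$ and $(A',\sigma',\varepsilon')$ be oriented Gaussian fourfolds. Let $\gamma\colon M \iso M'$ be a Hodge isometry whose $\QQ(i)$-linear extension maps $W$ onto $W'$. Then there is an isomorphism of principally polarized abelian varieties $A \cong A'$ under which $e(\Omega)^2$ corresponds to $e(\gamma\Omega)^2$ for all $\Omega \in M^{2,0}$.
\end{proposition}

\begin{proof}
The map $\gamma$ preserves $H$ and the Klein quadric of decomposable vectors. This quadric contains two families of planes, and $*$ interchanges them. By the classical description of its automorphisms we are in one of two cases. Either $\gamma = c\bigwedge^2g$ for a linear bijection $g\colon L_{\QQ} \to L'_{\QQ}$, or $\gamma \circ * = c\bigwedge^2g$ for an antilinear one. Here $c \in \QQ(i)^{\times}$.

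Scale $g$ such that $g(L) \subseteq L'$ and such that the first of its elementary divisors $d_1,\dots,d_4$ is $1$. As $\gamma(W) = W'$, all products $cd_jd_k$ with $j < k$ are units. Hence all $d_j$ and $c$ are units, and $g(L) = L'$.

A nondegenerate Hermitian form in four variables is determined up to sign by its exterior square. So $h'(ga,gb)$ equals $\pm h(a,b)$ in the first case and $\pm\overline{h(a,b)}$ in the second. In the first case $g(F_+) = F'_+$, which forces the sign $+$. In the second case $g(F_+^{\perp}) = F'_+$, which forces the sign $-$. In both cases $g$ preserves $\psi = {\rm Im}(h)$ and commutes with the circle actions. Thus $g$ is an isomorphism of polarized Hodge structures.

On $M$ we have $\gamma = c\bigwedge^2g$ in both cases. Multiplication by the unit $c$ does not change $\Omega_+ \cup \Omega_-$. This gives the last assertion.
\end{proof}

If $A = \Jac(C)$, we identify $L$ with $H^1(C,\ZZ)$. Define
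\[
\delta\colon H^2(A,\ZZ) \to L \otimes L \subset H^2(C \times C,\ZZ), \qquad a \cup b \mapsto a \otimes b - b \otimes a.
\]
Its image consists of the classes in $L \otimes L$ that are invariant under the exchange of the two factors of $C \times C$.

\begin{lemma}\label{Cup}
For $\alpha,\alpha' \in W$ one has $\delta e(\alpha)\cdot\delta e(\alpha') = 4\,{\rm Re}\,H(\alpha,\alpha')$.
\end{lemma}

\begin{proof}
On $C \times C$ we have
\[
\delta(a \cup b)\cdot\delta(a' \cup b') = 2\psi(a,b')\psi(b,a') - 2\psi(a,a')\psi(b,b').
\]
It follows that the twelve elements $v_{jk}$ and $iv_{jk}$ ($j<k$) are pairwise orthogonal for the left hand side and have square $4h(v_j,v_j)h(v_k,v_k)$. The same holds for the right hand side.
\end{proof}


\subsection{The Schottky form}\label{SecSchottky}

We consider the Schottky form as a holomorphic function $\Phi(A,\omega)$ of a principally polarized abelian fourfold $A$ and a nonzero holomorphic $4$-form $\omega$ on $A$. It depends only on the isomorphism class of the pair, and $\Phi(A,\kappa\omega) = \kappa^{-8}\Phi(A,\omega)$ for $\kappa \in \CC^\times$. We use two facts.
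\begin{itemize}
\item[(S1)]
$\Phi$ vanishes at $A$ if and only if $A$ is the Jacobian of a smooth curve or is decomposable as a polarized variety \cite{Ig}.
\item[(S2)]
On the Siegel space, $\Phi$ vanishes to order at least $2$ at every hyperelliptic Jacobian.
\end{itemize}
To see (S2), take a hyperelliptic curve whose automorphism group has order $2$. Near this curve the coarse moduli space of curves of genus $4$ is isomorphic to $\CC^7 \times (\CC^2/\pm1)$, which has embedding dimension $10$. In characteristic $0$ the Torelli map of coarse moduli spaces is an immersion \cite{OS}. So the hypersurface $\Phi = 0$ is singular at this point, and by continuity at all hyperelliptic points.

\begin{lemma}\label{Decomp}
The decomposable Gaussian fourfolds lie in a countable union of submanifolds of dimension $\leq 2$ in the space of positive planes.
\end{lemma}

\begin{proof}
The automorphism $\sigma$ permutes the indecomposable factors, and $\sigma^2$ fixes each of them. Assume that there are at least two factors and that $\sigma$ permutes them transitively. Then $L = L_1 \oplus \sigma L_1$, orthogonally for $\psi$. For $a,b \in L_1$ we find $h(a + \sigma b,a + \sigma b) = 2\psi(a,b)$. This is impossible because $h$ is odd.

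Hence $L$ is the orthogonal sum of two nonzero $\sigma$-stable Hodge substructures. There are countably many such decompositions of the lattice. If the summands have signatures $(p,q)$ and $(2-p,2-q)$, then the compatible positive planes form a manifold of dimension $pq + (2-p)(2-q) \leq 2$.
\end{proof}


\subsection{Gaussian Jacobians}\label{SecCurves}

The next definitions make sense over any algebraically closed field of characteristic $\neq 2$. Let $B$ be the irreducible threefold of all $b = (b_1,\dots,b_4)$ such that $b_1b_2b_3b_4 = 1$ and such that the squares $a_j := b_j^2$ are pairwise distinct. For $b \in B$ we consider the curve of genus $4$
\begin{equation}\label{Curve}
C_b\colon\ y^2 = x\prod_{j=1}^4(x^2 - a_j), \qquad \sigma(x,y) = (-x,iy).
\end{equation}
The forms $\omega_n := x^n dx/y$ satisfy $\sigma^*\omega_n = (-1)^ni\,\omega_n$. Thus $F_+ = \langle\omega_0,\omega_2\rangle$ and $F_- = \langle\omega_1,\omega_3\rangle$.

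\begin{lemma}\label{Jacobians}
The Gaussian fourfolds that are Jacobians of smooth curves are precisely the pairs $(\Jac(C_b),\sigma)$ with $b \in B$.
\end{lemma}

\begin{proof}
We have just seen that the signature for $C_b$ is $(2,2)$. The classes in $H^1(C_b,\ZZ/2\ZZ)$ are represented by even sets of branch points, and the pairing is the parity of the intersection. The sets $\{0,b_1\}$ and $\sigma\{0,b_1\} = \{0,-b_1\}$ have one point in common. Hence $h$ is odd.

Conversely, let $(\Jac(C),\sigma)$ be Gaussian. By Torelli's theorem $\sigma$ or $-\sigma$ is induced by an automorphism of $C$. Its square induces $-1$. So $C$ is hyperelliptic and $\sigma$ itself comes from $C$. We may assume that it acts on the projective line by $x \mapsto -x$. As $\sigma$ has order $4$, the points $0$ and $\infty$ are branch points. Replacing $x$ by $1/x$ if necessary, we have $\sigma^*y = iy$. Finally we scale $x$ such that $a_1a_2a_3a_4 = 1$ and choose square roots $b_j$ with product $1$.
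\end{proof}

\begin{lemma}\label{NoHodge}
For very general $b \in B$ the Hodge structure $W$ of $\Jac(C_b)$ contains no nonzero class of type $(1,1)$.
\end{lemma}

\begin{proof}
By means of $\psi$, such a class yields a nonzero endomorphism of $\Jac(C_b)$ that anticommutes with $\sigma$. Drop the normalization of the $a_j$, take $a_1,a_2,a_3$ very general, and let $a_4$ tend to $0$. The stable limit is of compact type. Its components are the elliptic curve $E\colon y^2 = x^3 - x$ and the curve $C'\colon y^2 = x\prod_{j \leq 3}(x^2 - a_j)$ of genus $3$.

The curves $C'$ have two moduli, and $\sigma$ has signature $(2,1)$ on them. So their Jacobians are dense in a family of abelian threefolds with $\QQ(i)$-multiplication of this signature. The very general member of such a family has endomorphism algebra $\QQ(i)$ (\cite{Sh}~Theorem~5). Therefore $\End(E \times \Jac(C')) \otimes \QQ = \QQ(i) \times \QQ(i)$ is commutative. As specialization of endomorphisms is injective, the lemma follows.
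\end{proof}


\section{The Schottky form for six lines}

\subsection{Double planes and their Gaussian models}

Let $\Ucal$ be the space of sextuples $\ell = (\ell_1,\dots,\ell_6)$ of linear forms in $x_0,x_1,x_2$ whose twenty $3 \times 3$ minors are all nonzero. For $\ell \in \Ucal$ let $X_{\ell}$ be the minimal resolution of $\eta^2 = \ell_1\cdots\ell_6$. It is a K3-surface with covering involution $\iota$ and with the holomorphic form
\[
\Omega_{\ell} := \frac{x_0\,dx_1 \wedge dx_2 + x_1\,dx_2 \wedge dx_0 + x_2\,dx_0 \wedge dx_1}{\eta}.
\]
Over $\CC$ let $T_{\ell} \subset H^2(X_{\ell},\ZZ)$ be the sublattice on which $\iota$ acts by $-1$. Its orthogonal complement is spanned over $\QQ$ by the pullback of a line and the $15$ exceptional curves.

Let $\Xcal$ be the quotient of $\Ucal$ by changes of coordinates and by scalings of the $\ell_j$. It has dimension $4$. The group $S_6$ acts on $\Xcal$, and so does the involution of association (Gale duality). Up to signs and a common factor, association replaces every minor by the complementary one. Let $\Ycal$ be the quotient of $\Xcal$ by both. We use the following result of \cite{MSY}, see also \cite{Ma}.

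\begin{theorem}\label{Torelli}
The lattice $T_{\ell}$ is isometric to $T_0$. The period map induces an open embedding $\Ycal \hookrightarrow {\rm O}(T_0)\backslash\Dcal$.
\end{theorem}

\begin{definition}
A \emph{Gaussian model} of $\ell \in \Ucal$ is an oriented Gaussian fourfold $(A,\sigma,\varepsilon)$ together with a Hodge isometry $\gamma\colon T_{\ell} \iso M(A,\varepsilon)$.
\end{definition}

By Lemma~\ref{LemM} every $\ell$ has a Gaussian model. Moreover a model can be continued uniquely along any path in $\Ucal$, by keeping $L$ and $\gamma$ fixed and moving $F_+$.


\subsection{Eckardt polynomials}\label{SecEckardt}

In this subsection and the next one the ground field is algebraically closed of characteristic $\neq 2$. Let $p_j$ be the point of the dual plane given by $\ell_j$. Let $Q_k(u)$ be the determinant of the $6 \times 6$ matrix whose rows consist of the quadratic monomials in the coefficients of $u$ and of the five $\ell_j$ with $j \neq k$. This is an equation for the conic through the five points other than $p_k$. For $j \neq k$ we define $E_{jk}$ as the value of its polar form at $(\ell_j,\ell_k)$, that is,
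\begin{equation}\label{DefE}
E_{jk}(\ell) := Q_k(\ell_j + \ell_k) - Q_k(\ell_k).
\end{equation}

If the six points of $\ell \in \Ucal$ lie on a conic, then no $E_{jk}(\ell)$ vanishes. Otherwise their blow-up is a smooth cubic surface. Its lines are the exceptional curves $e_j$, the transforms $c_k$ of the conics $Q_k = 0$, and the transforms $l_{jk}$ of the lines $p_jp_k$. Then $E_{jk}(\ell) = 0$ if and only if $e_j$, $c_k$ and $l_{jk}$ pass through one point, an \emph{Eckardt point}. The associated configuration is obtained by contracting the $c_j$ instead of the $e_j$ (\cite{Do}~Chapter~9). So association interchanges the conditions $E_{jk} = 0$ and $E_{kj} = 0$.

\begin{lemma}\label{Irred}
The polynomial $E_{jk}$ is irreducible. It is homogeneous of degree $3$ in $\ell_j$, of degree $1$ in $\ell_k$, and of degree $2$ in each of the other four forms.
\end{lemma}

\begin{proof}
The degrees are visible from the definition. A factorization would have a nonconstant factor that does not involve $\ell_k$. The gradient of $Q_k$ at $\ell_j$ would then vanish on a hypersurface in the space of the remaining five forms. But outside a set of codimension $2$ the five points are distinct and contain at most one collinear triple. In this case $Q_k$ is nonzero and its conic is smooth at all five points.
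\end{proof}

We now attach six lines to $b \in B$. Set
\[
s_1 := b_1b_2 + b_3b_4, \qquad s_2 := b_1b_3 + b_2b_4, \qquad s_3 := b_1b_4 + b_2b_3.
\]
Then
\begin{equation}\label{Squares}
s_2^2 - s_3^2 = (a_1 - a_2)(a_3 - a_4),
\end{equation}
and similarly for the other two differences. So the $s_n^2$ are pairwise distinct. Let $m_1,\dots,m_4$ be the solution of
\[
m_1 + m_2 = s_1, \qquad m_1 + m_3 = s_2, \qquad m_1 + m_4 = s_3, \qquad m_1 + m_2 + m_3 + m_4 = 0.
\]
The differences of the $m_j$ have the form $\pm s_n \pm s_{n'}$ with $n \neq n'$, so they are nonzero. In affine coordinates $(t,\xi)$ we define $\ell(b)$ by
\begin{equation}\label{Lines}
\ell_j := \xi - m_jt + m_j^2 \quad (1 \leq j \leq 4), \qquad \ell_5 := 1, \qquad \ell_6 := t + 2.
\end{equation}
Let $U \subset B$ be the open subset where $s_n^2 \neq 4$ for $n = 1,2,3$.

\begin{lemma}\label{Normal}
\begin{enumerate}
\item[(1)]
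For $b \in U$ one has $\ell(b) \in \Ucal$, and $E_{56} = 0$ and $E_{65} \neq 0$ at $\ell(b)$. For $b \in B \setminus U$ exactly one minor of $\ell(b)$ vanishes.
\item[(2)]
Every $\ell \in \Ucal$ with $E_{56}(\ell) = 0$ and $E_{65}(\ell) \neq 0$ is projectively equivalent to $\ell(b)$ for some $b \in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
In dual coordinates $(u_0:u_1:u_2)$ consider the points
\[
p_j = (1:m_j:m_j^2) \quad (1 \leq j \leq 4), \qquad p_5 = (0:0:1), \qquad p_6 = (0:1:r),
\]
where the $m_j$ are distinct and have sum $0$. The configuration $\ell(b)$ is the case $r = -2$. The only triples that can be collinear are $p_j,p_k,p_6$ with $m_j + m_k = r$. The conics through $p_1,\dots,p_4$ cut out on the line $p_5p_6 = \{u_0 = 0\}$ the pencil spanned by $u_1^2$ and $u_2^2$. The member through $p_5$ is $u_1^2$, and the member through $p_6$ is $u_2^2 - r^2u_1^2$. So in $\Ucal$ we always have $E_{56} = 0$, and $E_{65} = 0$ holds if and only if $r = 0$. The six sums $m_j + m_k$ for $\ell(b)$ are the $\pm s_n$. This proves (1).

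In (2) choose coordinates such that the conic through $p_1,\dots,p_5$ is $u_1^2 = u_0u_2$ and such that $p_5 = (0:0:1)$. Then $p_6 = (0:1:r)$ for some $r$. A substitution $m \mapsto \kappa m + \mu$ replaces $r$ by $\kappa r + 2\mu$. Hence we may assume $\sum m_j = 0$. Then $r \neq 0$, and we may assume $r = -2$. Choose $\lambda_n$ with $\lambda_n + \lambda_n^{-1} = m_1 + m_{n+1}$ for $n = 1,2,3$. Let $b_1$ be a square root of $\lambda_1\lambda_2\lambda_3$ and let $b_{n+1} := \lambda_n/b_1$. Then $b_1b_2b_3b_4 = 1$ and $s_n = m_1 + m_{n+1}$. As the $m_j$ are distinct, \eqref{Squares} shows that $b \in B$, and (1) shows that $b \in U$.
\end{proof}


\subsection{A map from the square of the curve}

For $b \in U$ write $X_b := X_{\ell(b)}$. It is given by
\[
\eta^2 = (t+2)\prod_{j=1}^4(\xi - \xi_j), \qquad \xi_j := m_jt - m_j^2.
\]
Denote the points of $C_b \times C_b$ by $(x,y,x',y')$. For all $b \in B$ we define the $2$-form
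\begin{equation}\label{DefTheta}
\begin{aligned}
\Theta_b &:= (xx' - 1)(x^2 - x'^2)\,\frac{dx \wedge dx'}{yy'} \\
&= (\omega_3 \otimes \omega_1 - \omega_1 \otimes \omega_3) - (\omega_2 \otimes \omega_0 - \omega_0 \otimes \omega_2).
\end{aligned}
\end{equation}

\begin{proposition}\label{Map}
For $b \in U$ there is a dominant rational map $\pi\colon C_b \times C_b \dashrightarrow X_b$ of degree $16$ with the following properties.
\begin{enumerate}
\item[(1)]
It is invariant under $\sigma \times \sigma^{-1}$ and under the exchange of the factors, and $\pi \circ (\sigma^2 \times 1) = \iota \circ \pi$.
\item[(2)]
One has $\pi^*t = xx' + (xx')^{-1}$ and $\pi^*(d\xi \wedge dt/\eta) = 2\Theta_b$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K$ be the ground field and set
\[
w := xx', \qquad z := \frac{x}{x'} + \frac{x'}{x}, \qquad Y := \frac{yy'}{w^2}, \qquad z_j := \frac{w}{a_j} + \frac{a_j}{w}.
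\]
From $(x^2 - a_j)(x'^2 - a_j) = -a_jw(z - z_j)$ and $a_1a_2a_3a_4 = 1$ we get
\[
Y^2 = w\prod_{j=1}^4(z - z_j).
\]
Put $t := w + w^{-1}$. Using $s_1^2 = a_1a_2 + a_3a_4 + 2$ one computes
\begin{align*}
(z_1 - z_2)(z_3 - z_4) &= (a_1 - a_2)(a_3 - a_4)(t^2 - s_1^2), \\
(\xi_1 - \xi_2)(\xi_3 - \xi_4) &= (s_2^2 - s_3^2)(t^2 - s_1^2).
\end{align*}
These are equal by \eqref{Squares}. The same computation applies to the other two pairings of the indices. Hence the cross ratios agree, and there is $g \in {\rm PGL}_2(K(w))$ with $g(z_j) = \xi_j$ for all $j$. Put $\xi := g(z)$. The quadratic differential
\[
(z_1 - z_2)(z_3 - z_4)\,\frac{dz^2}{\prod_j(z - z_j)}
\]
does not change if one M\"obius transformation is applied to $z$ and all $z_j$. Therefore $\prod_j(\xi - \xi_j) = (\partial\xi/\partial z)^2\prod_j(z - z_j)$. As $t + 2 = (w+1)^2/w$, the function
\[
\eta := \frac{w+1}{w}\,\frac{\partial\xi}{\partial z}\,Y
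\]
satisfies the equation of $X_b$. This defines $\pi$.

The function field of $C_b \times C_b$ has degree $16$ over $K(z,w)$, hence degree $8$ over $K(z,w,Y) = K(\xi,w,\eta)$. The latter field has degree $2$ over $K(\xi,t,\eta)$. So $\deg\pi = 16$. Property (1) is read off from $z$, $w$ and $Y$. Finally $dz \wedge dw = 2w^{-1}(x^2 - x'^2)\,dx \wedge dx'$, and so
\[
\frac{d\xi \wedge dt}{\eta} = \frac{(w-1)\,dz \wedge dw}{wY} = 2\Theta_b. \qedhere
\]
\end{proof}


\subsection{Comparison of the integral structures}

We return to the ground field $\CC$ and write $T_b := T_{\ell(b)}$.

\begin{proposition}\label{Compare}
For every $b \in B$ there is a unique orientation $\varepsilon_b$ of $\Jac(C_b)$ such that $M_b := M(\Jac(C_b),\varepsilon_b)$ satisfies $\delta e(M_b^{2,0}) = \CC\Theta_b$. It is locally constant in $b$. For every $b \in U$ there is a Hodge isometry $T_b \cong M_b$.
\end{proposition}

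\begin{proof}
In the first four steps $b$ is very general, and we omit it from the notation. Let $\rho\colon Z \to C \times C$ be a sequence of blow-ups of points such that $\tilde\pi := \pi \circ \rho$ is a morphism. The map $\pi^* := \rho_*\tilde\pi^*$ on $H^2$ is the action of the closure of the graph of $\pi$. Thus it is a morphism of Hodge structures and is compatible with the symmetries in Proposition~\ref{Map}~(1).

\smallskip
\emph{Step 1: $\pi^*$ is divisible by $2$ on $T$.}
The orthogonal projection $(1 - \iota^*)/2$ maps the unimodular lattice $H^2(X,\ZZ)$ onto the dual lattice of $T$. This dual is $\frac12T$. Hence every $\tau \in T$ has the form $\beta - \iota^*\beta$ with $\beta \in H^2(X,\ZZ)$. The automorphism $\sigma^2 \times 1$ acts by $-1$ on $L \otimes L$ and trivially on the other two K\"unneth components. So $\pi^*\tau$ is twice the component of $\pi^*\beta$ in $L \otimes L$. That component is invariant under the exchange of the factors and under $\sigma \times \sigma^{-1}$. Hence it lies in $\delta e(W)$. We obtain a morphism of Hodge structures
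\[
\varphi\colon T \to W, \qquad \pi^*\tau = 2\,\delta e(\varphi\tau).
\]

\smallskip
\emph{Step 2: $\tau\cdot\tau' = {\rm Re}\,H(\varphi\tau,\varphi\tau')$ for $\tau,\tau' \in T$.}
The function $w = xx'$ is undefined at two points of $C \times C$. At each of them it is a unit times the square of a quotient of local parameters. We may assume that $\rho$ begins with blowing up these two points, after which $w$ is a morphism. The two exceptional curves are stable under $\sigma^2 \times 1$, so their images in $X$ are stable under $\iota$.

Every further exceptional curve maps into a fiber of $t\colon X \to \PP^1$. The components of these fibers lie over the nodes of the branch curve or over the lines $t = {\rm const}$. The preimage of such a line splits into two curves only if the four $\xi_j$ coincide in pairs. This requires some $s_n$ to be $0$, which is not the case for general $b$. Thus all fiber components are stable under $\iota$.

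Consequently $\tilde\pi^*\tau$ is orthogonal to all exceptional curves of $\rho$, and $\tilde\pi^*\tau = \rho^*\pi^*\tau$. With Lemma~\ref{Cup} we get
\[
16\,\tau\cdot\tau' = \pi^*\tau\cdot\pi^*\tau' = 16\,{\rm Re}\,H(\varphi\tau,\varphi\tau').
\]
In particular $\varphi$ is injective.

\smallskip
\emph{Step 3: the only Hodge endomorphisms of $T_{\QQ}$ are the scalars.}
By Step~2 and Lemma~\ref{NoHodge}, $T$ contains no nonzero class of type $(1,1)$. As $h^{2,0} = 1$, the Hodge structure $T_{\QQ}$ is simple, and its endomorphisms form a field that acts faithfully on $T^{2,0}$. If this field were not $\QQ$, then $T^{2,0}$ would lie in an eigenspace of dimension $\leq 3$ of a rational endomorphism. There are countably many such spaces. On the other hand, the point $\ell(b) \in \Xcal$ determines the $s_n$, and these determine $b$ up to finitely many choices. So by Theorem~\ref{Torelli} the periods of the $T_b$ fill a set of dimension $3$. It is not contained in a countable union of projective planes.

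\smallskip
\emph{Step 4: $\varphi(T) = M(\Jac(C),\varepsilon)$ for some orientation $\varepsilon$.}
By Step~3 every rational bilinear form on $T$ that is invariant under the circle action is a multiple of the intersection form. The circle acts on $L_{\RR}$ through ${\rm SU}(h)$, so it preserves $H$ and the wedge product on $W_{\RR}$. Hence the alternating form ${\rm Im}\,H(\varphi\tau,\varphi\tau')$ is zero. For a fixed orientation $\varepsilon_0$ we therefore have
\begin{equation}\label{TwoForms}
H(\varphi\tau,\varphi\tau') = \tau\cdot\tau', \qquad \varphi\tau \wedge \varphi\tau' = c\,(\tau\cdot\tau')\,\varepsilon_0
\end{equation}
with $c \in \QQ(i)$.

The first equation shows that $T \otimes \QQ(i) \to W_{\QQ}$ is an isomorphism. Both $H$ and the wedge product are unimodular on $W$. Comparing the absolute values of their Gram determinants in a basis of $T$ gives $|c| = 1$. Moreover $\alpha \wedge \alpha$ is divisible by $2$ for all $\alpha \in W$. Taking $\tau = \tau'$ of norm $2$ gives $c \in \ZZ[i]$. So $\varepsilon := c\varepsilon_0$ is an orientation.

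By \eqref{TwoForms} and linearity we have $\alpha \wedge \varphi\tau = H(\alpha,\varphi\tau)\varepsilon$ for all $\alpha \in W$. This means that $\varphi$ is an isometric embedding of $T$ into $M(\Jac(C),\varepsilon)$. Both lattices are isometric to $T_0$, so $\varphi$ is surjective. By Proposition~\ref{Map}~(2) the image of $T^{2,0}$ under $\delta e\varphi$ is $\CC\Theta_b$.

\smallskip
\emph{Step 5: arbitrary $b$.}
Over a small ball in $B$ the four orientations define four continuously varying lines, which are distinct at every point by Remark~\ref{Four}. The four closed subsets on which one of them equals $\CC\Theta_b$ are disjoint, and their union is dense by Step~4. Hence one of them is the whole ball. This proves the assertions on $\varepsilon_b$. The periods of $T_b$ and of $M_b$ define two continuous maps from $U$ to the Hausdorff space ${\rm O}(T_0)\backslash\Dcal$. They agree on a dense subset and hence everywhere.
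\end{proof}


\subsection{Jacobians and the value of the Schottky form}

\begin{theorem}\label{Smooth}
For $\ell \in \Ucal$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)]
Some Gaussian model of $\ell$ is the Jacobian of a smooth curve.
\item[(ii)]
There are $j \neq k$ with $E_{jk}(\ell) = 0$ and $E_{kj}(\ell) \neq 0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (ii) implies (i) by Lemma~\ref{Normal}~(2) and Proposition~\ref{Compare}.

Assume (i). By Lemma~\ref{Jacobians} we have $T_{\ell} \cong M(\Jac(C_b),\varepsilon)$ for some $b \in B$ and some $\varepsilon$. By Remark~\ref{Four}, the line that belongs to $\varepsilon$ is obtained from $\CC\Theta_b$ by replacing the factor $xx' - 1$ in \eqref{DefTheta} by $xx' - i^n$ for some $n$. Multiplying the coordinate $x$ by an eighth root of unity preserves the shape \eqref{Curve} of the equation and multiplies $xx'$ by an arbitrary fourth root of unity. So after changing $b$ we may assume that $T_{\ell} \cong M_b$.

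Let $b' \in U$ tend to $b$. Then the period of $T_{b'} \cong M_{b'}$ tends to that of $T_{\ell}$. By Theorem~\ref{Torelli}, $\ell(b')$ tends to $\ell$ in $\Ycal$. Consider the absolute values of the ten products of two complementary minors. The quotient of the smallest by the largest is a continuous positive function on $\Ycal$. If $b$ were not in $U$, its value at $\ell(b')$ would tend to $0$ by Lemma~\ref{Normal}~(1). Hence $b \in U$, and $\ell = \ell(b)$ in $\Ycal$. Condition (ii) holds for $\ell(b)$ and is preserved by permutations and by association.
\end{proof}

\begin{theorem}\label{Formula}
Choose a Gaussian model at one point of $\Ucal$ and let $(A_{\ell},\gamma_{\ell})$ be its continuation along paths. Then there are an unordered pair $\{j,k\}$ and a constant $c \in \CC^{\times}$ such that
\begin{equation}\label{EqFormula}
\Phi\bigl(A_{\ell},\,e(\gamma_{\ell}\Omega_{\ell})^2\bigr) = c\,E_{jk}(\ell)^2\,E_{kj}(\ell)^2
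\end{equation}
for all $\ell \in \Ucal$ and all paths. Each of the $15$ pairs occurs for a suitable model.
\end{theorem}

\begin{proof}
Call the left hand side $f$. It is a holomorphic function on the universal cover of $\Ucal$.

The monodromy of $\Ucal$ is trivial on the orthogonal complement of $T_{\ell}$. Hence it is trivial on the discriminant group $\frac12T_{\ell}/T_{\ell}$. So every monodromy operator is congruent to $1$ modulo $2$ on $M$, and by \eqref{Index} it preserves $W$. Proposition~\ref{Rigid} now shows that $f$ is single-valued. If one $\ell_j$ is multiplied by $\kappa$, then $\Omega_{\ell}$ is multiplied by $\kappa^{-1/2}$ and $e(\gamma_\ell\Omega_\ell)^2$ by $\kappa^{-1}$. Thus $f$ is homogeneous of degree $8$ in each $\ell_j$.

Next consider a general point of the hypersurface where one minor vanishes. There the double plane has twelve singular points of type $A_1$ and one of type $D_4$. These are rational double points. So near this point the family has a simultaneous resolution after a finite base change, and $\Omega_{\ell}$ extends to a nowhere vanishing relative $2$-form. Hence the period and the fourfold $A_{\ell}$ extend, and $f$ is locally bounded. It follows that $f$ extends to a holomorphic function on $(\CC^3)^6$. Being homogeneous, it is a polynomial.

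We claim that no minor divides $f$. The limiting K3-surfaces just considered have Picard number at least $17$, so $M$ contains a nonzero class of type $(1,1)$ for them. They depend on three moduli, because a K3-surface is a double plane in at most countably many ways. By the Torelli theorem for K3-surfaces their periods fill a set of dimension $3$. If $f$ vanished there, then by (S1), Lemma~\ref{Decomp} and Lemma~\ref{Jacobians} the fourfolds would include $\Jac(C_b)$ for some very general $b$. This contradicts Lemma~\ref{NoHodge}. The claim is proved, and in particular $f \neq 0$.

Now take an irreducible component of the zero set of $f$. It meets $\Ucal$, and its image in $\Xcal$ has dimension $3$. By Theorem~\ref{Torelli}, (S1) and Lemma~\ref{Decomp}, the fourfold $A_{\ell}$ is the Jacobian of a smooth curve at a very general point of this component. By Theorem~\ref{Smooth} and Lemma~\ref{Irred} the component is the zero set of some $E_{jk}$. The curve is hyperelliptic, so the multiplicity is at least $2$ by (S2). Therefore
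\[
f = c\prod_{j \neq k}E_{jk}^{\,n_{jk}}, \qquad n_{jk} = 0 \ \text{ or }\ n_{jk} \geq 2.
\]
The total degree of $f$ is $48$ and that of $E_{jk}$ is $12$. Thus $\sum n_{jk} = 4$. The degree of the right hand side in $\ell_j$ is then $8 + \sum_k(n_{jk} - n_{kj})$, and it has to be $8$ for every $j$. As at most two exponents are nonzero, this forces $n_{jk} = n_{kj} = 2$ for one pair $\{j,k\}$.

The last assertion follows by permuting the six forms.
\end{proof}

By (S1) and Subsection~\ref{SecEckardt} we obtain:

\begin{corollary}
In the situation of Theorem~\ref{Formula}, the fourfold $A_{\ell}$ lies in the closure of the Jacobian locus if and only if $p_1,\dots,p_6$ do not lie on a conic and one of the two triples of lines $(e_j,c_k,l_{jk})$ and $(e_k,c_j,l_{jk})$ on their cubic surface meets in an Eckardt point.
\end{corollary}

\begin{remark}\label{Cremona}
The polynomials $E_{jk}$ account for $30$ of the $45$ tritangent planes of the cubic surface. By Lemma~\ref{NoHodge} and Proposition~\ref{Compare}, a very general $X_{\ell}$ with $E_{jk}(\ell) = 0$ has Picard number $16$, just like a very general member of the whole family.

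The other $15$ planes are of the type $(l_{12},l_{34},l_{56})$. An Eckardt point in such a plane means that three nodes of the branch curve lie on a line. The preimage of this line in $X_{\ell}$ splits into two smooth rational curves, so the Picard number is at least $17$. The Weyl group of type $E_6$ acts birationally on $\Xcal$ by Cremona transformations and permutes the $45$ planes transitively (\cite{Do}~Chapter~9). It therefore carries the Jacobian divisors to Noether--Lefschetz divisors.
\end{remark}


\section{The curves and the K3-surfaces in odd characteristic}

\subsection{Hodge and conjugate filtrations}

Let the ground field be algebraically closed of characteristic $p > 2$. Fix $b \in U$ and write $C = C_b$ and $X = X_b$.

The space $H^1_{\rm DR}(C)$ contains two Lagrangian subspaces, the Hodge subspace $F = H^0(C,\Omega^1)$ and the conjugate subspace $D \cong H^1(C,\Ocal)^{(p)}$. The $a$-number of $C$ is $a(C) = \dim(F \cap D)$. The curve is ordinary if and only if $a(C) = 0$, and it is superspecial if and only if $a(C) = 4$.

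For a smooth projective surface $S$ let $D_0(S) \subseteq D_1(S) \subseteq H^2_{\rm DR}(S)$ be the conjugate filtration. It is functorial, $D_0(S)$ is the image of $H^2(S,\Ocal)^{(p)}$, and $D_0(S)$ is orthogonal to $D_1(S)$. For the K3-surface $X$ the space $D_0(X) = D_1(X)^{\perp}$ is a line. Let $\Omega$ be a nonzero global $2$-form on $X$. The relative position of the Hodge and the conjugate filtration places $X$ in one of three Bruhat strata (\cite{We}~Section~3). In the open stratum $\Omega\cdot D_0(X) \neq 0$, which means that $X$ is ordinary. In the closed stratum $\Omega \in D_0(X)$. By Ogus \cite{Og} this means that $X$ is supersingular of Artin invariant $1$, also called superspecial. The middle stratum contains all other cases.

\begin{lemma}\label{Even}
One has $\dim(F_+ \cap D) = \dim(F_- \cap D) = a(C)/2$.
\end{lemma}

\begin{proof}
The eigenspaces $V_{\pm}$ of $\sigma$ in $H^1_{\rm DR}(C)$ are isotropic and dual to each other. Both $F$ and $D$ are stable under $\sigma$. Their components $F_{\pm}$ and $D_{\pm}$ all have dimension $2$, because $\sigma$ has multiplicities $(2,2)$ on $H^0(C,\Omega^1)$ and on $H^1(C,\Ocal)$. The space $F_- \cap D_-$ is the annihilator of $F_+ + D_+$. So it has the same dimension as $F_+ \cap D_+$.
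\end{proof}


\subsection{Bruhat strata and the $a$-number}

\begin{theorem}\label{CharP}
The K3-surface $X_b$ lies in the open, the middle, or the closed Bruhat stratum if and only if $a(C_b)$ is $0$, $2$, or $4$, respectively.
\end{theorem}

\begin{proof}
Resolve the map of Proposition~\ref{Map} by $\rho\colon Z \to C \times C$ and $\tilde\pi\colon Z \to X$. Scale $\Omega$ such that $\tilde\pi^*\Omega = \rho^*\Theta_b$. The map $\rho^*$ is bijective on $H^2(\Ocal)$ and injective on $H^2_{\rm DR}$. Hence $D_0(Z) = \rho^*(D \otimes D)$. The degree $16$ of $\tilde\pi$ is prime to $p$. By Lemma~\ref{Even} it suffices to treat the open and the closed stratum.

If $a(C) = 0$, then Frobenius is bijective on $H^2(Z,\Ocal) = H^1(C,\Ocal)^{\otimes 2}$. The trace shows that $H^2(X,\Ocal)$ injects into this space. So $X$ is ordinary. If $a(C) > 0$, then by Lemma~\ref{Even} both $F_+$ and $F_-$ contain a nonzero vector that is orthogonal to $D$. Hence both summands of $\Theta_b$ in \eqref{DefTheta} are orthogonal to $D \otimes D$. For $d \in D_0(X)$ we get $16\,\Omega\cdot d = \rho^*\Theta_b\cdot\tilde\pi^*d = 0$. So $X$ is not ordinary.

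If $\Omega \in D_0(X)$, then $\Theta_b \in D \otimes D$. But $\Theta_b$ is a tensor of rank $4$ in $F \otimes F$. Hence $F = D$. Conversely, if $F = D$, then $\tilde\pi^*\Omega \in D_0(Z)$. For $d \in D_1(X)$ we get $16\,\Omega\cdot d = \tilde\pi^*\Omega\cdot\tilde\pi^*d = 0$. So $\Omega \in D_1(X)^{\perp} = D_0(X)$.
\end{proof}

Together with Lemma~\ref{Normal} this gives:

\begin{corollary}
In characteristic $p > 2$ there is a superspecial curve $C_b$ with $b \in U$ if and only if the superspecial K3-surface is isomorphic to $X_{\ell}$ for some $\ell \in \Ucal$ with $E_{56}(\ell) = 0$ and $E_{65}(\ell) \neq 0$.
\end{corollary}


\end{document}
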